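\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
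\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}

\title{Rational Models for Simply Connected Five-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed simply connected spin$^c$ five-manifold is the real locus of a smooth projective unirational variety, and that it satisfies Nash's rationality conjecture after one connected sum with $S^2\times S^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n$. By the theorems of Nash \cite{Na52} and Tognoli \cite{To73}, it is diffeomorphic to the real locus of a smooth projective variety. It is much harder to decide how close to $\P^n$ such a variety can be. Nash proposed the strongest possible answer, which we quote in the form given in \cite[Conjecture~1.1]{K02}.

\begin{conj*}[Nash]
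There is a smooth projective real variety $X$, birational to $\P^n$, such that $X(\R)$ is diffeomorphic to $M$.
\end{conj*}

In this generality the conjecture is false. Orientable surfaces of genus at least two had already been excluded by Comessatti \cite{Co14}. Koll\'ar \cite{K98} excluded most orientable $3$-manifolds, and the theorem of Viterbo and Eliashberg excludes hyperbolic manifolds of any dimension $n\ge 3$, even as real components of uniruled varieties (see \cite{Kh02,EGH}).

On the positive side, the conjecture holds in dimension three if $X$ is allowed to be singular \cite{BM92} or nonprojective \cite{K02}, and its topological analogue holds in all dimensions \cite{Mi97}. For smooth projective threefolds, Huisman and Mangolte \cite{HM05a,HM05b} realized all orientable Seifert manifolds and all connected sums of lens spaces as real components of uniruled varieties. The real loci of several rational Fano threefolds were recently computed in \cite{Ki26}.

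All the counterexamples just mentioned have infinite fundamental group, and to our knowledge the conjecture is open for \emph{simply connected} manifolds in every dimension $n\ge4$. Dimension five is the first of these in which such manifolds are classified up to diffeomorphism, by Smale \cite{Sm62} and Barden \cite{Ba65}. The invariants are the group $H_2(M,\Z)$ and the class $w_2(M)$, and the main difficulty is to produce torsion in $H_2$. The real blow-up of a smooth centre with real points is of no direct help, since its real locus is never simply connected. We are not aware of an earlier rational example in this dimension with odd torsion.

In this paper we treat the manifolds which are spin$^c$, that is, for which $w_2(M)$ is the reduction of an integral class. They include all spin manifolds.

\begin{mainthm*}[= Theorem~\ref{thm_main}]
Let $M$ be a closed simply connected spin$^c$ manifold of dimension five.
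\begin{enumerate}
\item $M$ is diffeomorphic to the real locus of a smooth projective unirational variety.
\item $M\#(S^2\times S^3)$ is diffeomorphic to the real locus of a smooth projective rational variety.
\end{enumerate}
\end{mainthm*}

In particular, \emph{Nash's conjecture holds for every simply connected spin $5$-manifold with $b_2>0$}, and its unirational version holds for all of them. We do not obtain the full conjecture in dimension five: the stabilization in (2) is needed in our proof, and we say nothing about manifolds which are not spin$^c$. Table~\ref{tab_recap} lists the remaining cases.

The rational varieties in the spin case are compactifications of the hypersurfaces
\[
ux+v(u^2+v^2)-3v=g(t),\qquad (u,v,x)\in\R^3,\quad t\in S^3,
\]
where $g$ is a polynomial. As in \cite{HM05a,HM05b}, we use a fibration over a base on which smooth data can be approximated by algebraic data. The left-hand side is linear in $x$, so rationality imposes no condition on $g$. It has two critical points, with values $-2$ and $2$, and the homology of the real locus records the position of the domain $\{g\ge2\}$ inside $\{g\ge-2\}$. This is a real counterpart of the sums of Sebastiani and Thom \cite{ST71}. Finally, the level sets of the left-hand side form a pencil of Hermitian forms, whose general member is a sextic del Pezzo surface with a single real point at infinity. This is what keeps the compactification simply connected.

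The plan is the following. In Section~\ref{sec_top} we compute the topology of the locus where two Morse functions on $S^3$ agree. Section~\ref{sec_pencil} is devoted to the pencil of del Pezzo surfaces. We put the two together in Section~\ref{sec_main}, where the theorem is proved, and we tabulate the outcome in Section~\ref{sec_table}.

Throughout, \emph{rational} and \emph{unirational} mean rational and unirational over $\R$. Manifolds are smooth, and homology has integer coefficients.

\section{Five-manifolds from two Morse functions}
\label{sec_top}

This section is purely topological. We present every simply connected spin $5$-manifold as a hypersurface with separated variables in $S^3\times S^3$.

\subsection{The Smale--Barden classification}

If $M$ is simply connected, we regard $w_2(M)$ as a homomorphism $H_2(M)\to\Z/2$. Then $M$ is spin$^c$ if and only if this homomorphism vanishes on the torsion subgroup. We use the following form of the classification \cite{Sm62,Ba65}.

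\begin{theorem}[Smale, Barden]
\label{thm_SB}
A closed simply connected $5$-manifold $M$ is determined up to diffeomorphism by the isomorphism class of the pair $(H_2(M),w_2(M))$. If $M$ is spin$^c$, then
\[
H_2(M)\simeq\Z^r\oplus T\oplus T
\]
for some $r\ge0$ and some finite abelian group $T$.
\end{theorem}

So there is at most one spin manifold with given $r$ and $T$, which we denote by $M(r,T)$. For $r\ge1$ there is at most one spin$^c$ manifold which is not spin, denoted by $\wM(r,T)$, and for $r=0$ there is none. Taking the connected sum with $S^2\times S^3$ replaces $r$ by $r+1$ in both series.

\subsection{Admissible functions}

Put $Y=S^3$ and fix real numbers $c_0<c_1<c_2<c_3$. For a function $g\colon Y\to\R$ we write $Y_i=\{g\ge c_i\}$, so that $Y_0\supset Y_1\supset Y_2$.

\begin{definition}
\label{def_adm}
Let $G$ be a finitely generated abelian group. A Morse function $g\colon Y\to\R$ is \emph{admissible with group $G$} if the following holds:
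\begin{enumerate}
\item $g<c_3$, and none of $c_0,c_1,c_2$ is a critical value of $g$;
\item $Y_0$ is either a closed ball or the whole of $Y$, and $Y_1$ and $Y_2$ are nonempty and connected;
\item the critical points of $-g$ have index at most $2$ on $Y_1$, and at most $1$ on $Y_2$;
\item $H_1(Y_1,Y_2)\simeq G$ and $H_2(Y_1,Y_2)=0$.
\end{enumerate}
\end{definition}

These conditions are preserved by $\mathcal C^2$-small changes of $g$ and by small changes of the $c_i$. If $Y_0=Y$, they are also preserved when $c_0$ decreases and $c_3$ increases.

\begin{lemma}
\label{lem_adm}
For every finitely generated abelian group $G$ there is an admissible function with group $G$. One can prescribe $Y_0$ to be $Y$, or to be any given smooth closed ball.
\end{lemma}

\proof
Write $G=\Z^m\oplus\Z/k_1\oplus\dots\oplus\Z/k_l$ with $k_j\ge2$. Choose a handlebody $Y_1$ of genus $l+m$ in the interior of $Y_0$, and a basis $a_1,\dots,a_{l+m}$ of $H_1(Y_1)$. Embed in the interior of $Y_1$ a wedge of $l$ circles with classes $k_1a_1,\dots,k_la_l$, and let $Y_2$ be a regular neighbourhood of it (a ball if $l=0$). The map $H_1(Y_2)\to H_1(Y_1)$ is injective with cokernel $G$, and $H_2(Y_1)=0$. This gives (4).

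The handlebody $Y_2$ has a handle decomposition with indices $0$ and $1$. The closure of $Y_1\smallsetminus Y_2$ is a connected cobordism with two nonempty ends, so it has a handle decomposition with indices $1$ and $2$ only \cite[Theorem~8.1]{Mi65}. Take for $-g$ a Morse function which induces these decompositions, with $g=c_i$ on $\partial Y_i$, with $c_2\le g<c_3$ on $Y_2$ and with $c_1\le g<c_2$ on $Y_1\smallsetminus Y_2$. Extend $g$ to a Morse function with values in $(c_0,c_1)$ on the interior of $Y_0\smallsetminus Y_1$. If $Y_0$ is a ball, we arrange that $\partial Y_0$ is the regular level $c_0$ and that $g<c_0$ outside $Y_0$.
\endproof

\subsection{The hypersurface $\{s=g\}$}

Let $P$ be a second copy of $S^3$. Let $s\colon P\to\R$ be a Morse function with exactly four critical points $p_0,\dots,p_3$, where $p_i$ has index $i$ and $s(p_i)=c_i$. Let $g$ be admissible with group $G$. On $N=Y\times P$ we consider the Morse function $\Phi(t,p)=s(p)-g(t)$ and the sets
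\[
M=\{\Phi=0\},\qquad W=\{\Phi\le0\},\qquad W'=\{\Phi\ge0\}.
\]
The critical points of $\Phi$ are the pairs $(t,p_i)$ with $t$ critical for $g$. By Definition~\ref{def_adm}(1), none of them lies on $M$. Hence $M$ is a closed $5$-manifold, and it is the common boundary of $W$ and $W'$.

\begin{lemma}
\label{lem_W}
The manifold $W$ is simply connected and $H_2(W)\simeq G$. Moreover, the projection $W\to Y_0$ induces an isomorphism on $H_3$.
\end{lemma}

\proof
Choose $\delta>0$ such that, for $i=0,1,2$, we have $c_i+\delta<c_{i+1}$ and $g$ has no critical value in $[c_i,c_i+\delta]$. Then $Z_i=\{g\ge c_i+\delta\}$ is a deformation retract of $Y_i$. Put $P_i=\{s\le c_i+\delta\}$. The set $P_0$ is a ball and $P_1$ has the homotopy type of a circle. The set $P_2$ is the complement of an open ball in $S^3$, so it is contractible. Let
\[
\Sigma=(Z_0\times P_0)\cup(Z_1\times P_1)\cup(Z_2\times P_2)\subset W.
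\]

We claim that the inclusion $\Sigma\subset W$ is a homotopy equivalence. Along the negative gradient flow of $\Phi$ for a product metric, $s$ does not increase and $g$ does not decrease. So the flow preserves both $W$ and $\Sigma$ in positive time. Each trajectory in $W$ converges to a critical point $(t,p_i)$ with $g(t)>c_i$. Such a point has $i\le2$ and $g(t)>c_i+\delta$, so it is interior to $\Sigma$. By compactness, the flow at a sufficiently large time maps $W$ into $\Sigma$, and this map is a homotopy inverse to the inclusion.

The first two pieces of $\Sigma$ meet along the connected set $Z_1\times P_0$, and $Z_0$ is simply connected. By van Kampen's theorem, the fundamental group of their union is generated by the circle of $P_1$. The third piece is attached along the connected set $Z_2\times P_1$. The map $\pi_1(Z_2\times P_1)\to\pi_1(Z_2\times P_2)$ is onto and kills this circle. Hence $\pi_1(\Sigma)=1$.

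Now let $\Sigma^+=(Z_0\times P_0)\cup(Z_1\times P_2)$. It contains $\Sigma$ and deformation retracts onto $Z_0\times P_0\subset\Sigma$. So $H_j(\Sigma)\to H_j(\Sigma^+)\simeq H_j(Y_0)$ is split surjective. By excision and the K\"unneth formula,
\[
H_{j+1}(\Sigma^+,\Sigma)\simeq H_{j+1}\big((Z_1,Z_2)\times(P_2,P_1)\big)\simeq H_{j-1}(Y_1,Y_2).
\]
Therefore $H_j(W)\simeq H_j(Y_0)\oplus H_{j-1}(Y_1,Y_2)$, the first component being induced by the projection. We conclude by Definition~\ref{def_adm}(4).
\endproof

\begin{proposition}
\label{prop_top}
The manifold $M$ is simply connected and spin, and
\[
H_2(M)\simeq
\begin{cases}
G\oplus\Tors G&\text{if $Y_0$ is a ball,}\\
\Z\oplus G\oplus\Tors G&\text{if $Y_0=Y$.}
\end{cases}
\]
\end{proposition}

\proof
A critical point $(t,p_i)$ of $\Phi$ in $W$ has $t\in Y_i$, and its index is $i$ plus the index of $-g$ at $t$. This is at most $3$ by Definition~\ref{def_adm}(3). So the $6$-manifold $W$ is obtained from a collar of $M$ by attaching handles of index at least $3$. By Lemma~\ref{lem_W}, $M$ is connected and simply connected. It is spin because it has trivial normal bundle in the parallelizable manifold $N$.

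Next we compute $H_2(W')$. Since $H^4(N)=0$, Lefschetz duality and excision give
\[
H_2(W')\simeq H^4(N,W)\simeq\coker\big(H^3(N)\to H^3(W)\big).
\]
By Lemma~\ref{lem_W}, there is an exact sequence
\[
0\to\Ext(G,\Z)\to H^3(W)\to\Hom(H_3(Y_0),\Z)\to0 .
\]
The group $H^3(N)$ is generated by the pull-backs of the orientation classes of $P$ and of $Y$. The first one vanishes on $W$, because $W$ is disjoint from $Y\times\{p_3\}$. The second one vanishes on $W$ if $Y_0$ is a ball, and maps to a generator of $\Hom(H_3(Y_0),\Z)$ if $Y_0=Y$. In both cases
\[
H_2(W')\simeq\Ext(G,\Z)\simeq\Tors G.
\]

As $H_2(N)=0$, the Mayer--Vietoris sequence now reads
\[
H_3(W)\oplus H_3(W')\xrightarrow{\ \alpha\ }H_3(N)\xrightarrow{\ \partial\ }H_2(M)\to G\oplus\Tors G\to0 .
\]
The class $[Y]$ is in the image of $\alpha$, since $Y\times\{p_3\}\subset W'$. If $Y_0$ is a ball, then $\{t\}\times P\subset W'$ for $t\notin Y_0$. So $\alpha$ is onto and we are done.

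Assume that $Y_0=Y$, so that $c_0<g<c_3$. Neither $W$ nor $W'$ projects onto $P$, hence the image of $\alpha$ is exactly $\Z[Y]$. The image of $\partial$ is then infinite cyclic. It is generated by $\partial[P]$, which is the class of a regular fibre of $M\to Y$. This projection has a continuous section. Indeed, a general gradient line of $s$ goes from $p_0$ to $p_3$, and it contains exactly one point of each level $g(t)$. The intersection number with this section is a homomorphism $H_2(M)\to\Z$ with value $\pm1$ on the fibre. Thus the image of $\partial$ is a direct summand of $H_2(M)$.
\endproof

\section{A pencil of sextic del Pezzo surfaces}
\label{sec_pencil}

We now look for a function $s$ as above which is algebraic and whose general level sets are del Pezzo surfaces.

Let $\Pi$ be the Weil restriction of $\P^2_\C$ to $\R$. Thus $\Pi_\C=\P^2\times\P^2$, with coordinates $(y,y')$, and $\Pi(\R)=\{y'=\bar y\}\simeq\P^2(\C)$. A real symmetric $3\times3$ matrix $S$ gives a form $y^{\mathsf T}Sy'$ of bidegree $(1,1)$ defined over $\R$, which restricts to a Hermitian form on $\Pi(\R)$. We use one letter for these three objects. For $\eps\ge0$, set
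\begin{align*}
A&=\re(y_0\bar y_2)-|y_1|^2,\\
B&=\re(y_1\bar y_2)-3\re(y_0\bar y_1),\\
C_\eps&=|y_0|^2+\eps|y_2|^2 .
\end{align*}
The hypersurface $F=\{A=0\}\subset\Pi$ is a real form of the flag threefold. As $A$ has signature $(1,2)$, its real locus $P=F(\R)$ is a $3$-sphere. The open subset $\{y_0y_0'\ne0\}$ of $F$ is isomorphic to $\A^3_\R$ via
\[
y=[\,1:v+iu:u^2+v^2+ix\,],
\]
and the only real point of $F$ outside this chart is $\infty=[0:0:1]$. In the chart we have
\begin{equation}
\label{eq_chart}
B=ux+v(u^2+v^2)-3v,\qquad C_\eps=1+\eps\big(x^2+(u^2+v^2)^2\big).
\end{equation}

\subsection{The real critical points}

\begin{lemma}
\label{lem_B}
The polynomial $B$ of \eqref{eq_chart} has exactly two critical points in $\R^3$. They are nondegenerate, with indices $1$ and $2$ and with values $-2$ and $2$ respectively. At $\infty$, the function $B/|y|^2$ on $P$ vanishes and has nonzero differential, while $C_0/|y|^2$ vanishes to order at least two.
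\end{lemma}

\proof
The equations $u=x+2uv=u^2+3v^2-3=0$ give $(u,v,x)=(0,\pm1,0)$. The value at such a point is $\mp2$, and the quadratic part is $ux\pm u^2\pm3(v\mp1)^2$. For the last statement, put $e=(0,0,1)$. The vectors $Ae=(\frac12,0,0)$ and $Be=(0,\frac12,0)$ are independent, and $C_0e=0$.
\endproof

For $\eps>0$ the form $C_\eps$ is positive on $P$, so $s_\eps=B/C_\eps$ is a smooth function on $P$.

\begin{proposition}
\label{prop_morse}
For small $\eps>0$, the function $s_\eps$ is a Morse function with exactly four critical points $p_0,\dots,p_3$, where $p_i$ has index $i$. As $\eps\to0$, the critical values $c_0,c_1,c_2,c_3$ tend to $-\infty,-2,2,+\infty$ respectively.
\end{proposition}

\proof
We first show that there are at most four critical points when $0<\eps<1/9$. By the Lagrange multiplier rule, a point $[y]\in P$ with $s_\eps([y])=c$ is critical if and only if
\begin{equation}
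\label{eq_lagrange}
(B-cC_\eps-\lambda A)\,y=0\quad\text{for some }\lambda\in\R .
\end{equation}
Suppose that the real symmetric matrix in \eqref{eq_lagrange} has rank at most one. Evaluating the associated quadratic form on $(1,v,v^2)$, we find that
\[
v^3-3v-c(1+\eps v^4)
\]
is a constant times the square of a real polynomial. Then $c\ne0$, and this quartic equals $-c\eps(v^2+av+b)^2$ for some $a,b$. The coefficients of $v^3$ and $v$ give $b=-3$, and the constant term gives $\eps b^2=1$. This contradicts $\eps<1/9$.

So the kernel of the matrix is a line, spanned by a real vector. The point $\infty$ is not critical by Lemma~\ref{lem_B}. Hence $[y]=[1:v:v^2]$, where $v\in\R$ is a critical point of $(v^3-3v)/(1+\eps v^4)$. This means that
\[
-\eps v^6+9\eps v^4+3v^2-3=0 .
\]
By Descartes' rule of signs there are at most two positive solutions for $v^2$, hence at most four for $v$.

It remains to exhibit four nondegenerate critical points. As $\eps\to0$, the function $s_\eps$ converges to $B$, with all derivatives, on compact subsets of $\R^3$. So Lemma~\ref{lem_B} provides $p_1$ and $p_2$. In the same sense, $\eps^{3/4}s_\eps(\eps^{-1/4}u,\eps^{-1/4}v,\eps^{-1/2}x)$ converges to
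\[
\sigma(u,v,x)=\frac{ux+v(u^2+v^2)}{1+x^2+(u^2+v^2)^2}\,.
\]
The restriction $v^3/(1+v^4)$ of $\sigma$ to the $v$-axis has a nondegenerate maximum at $\nu=3^{1/4}$, with value $\nu^3/4$. Since $\sigma$ is invariant under $(u,x)\mapsto(-u,-x)$, the point $(0,\nu,0)$ is critical for $\sigma$, and the Hessian has no terms mixing $v$ with $u$ or $x$. The quadratic part in $(u,x)$ is
\[
\frac14\Big(-\frac{\nu}{2}u^2+ux-\frac{\nu^3}{4}x^2\Big),
\]
which is negative definite because $\nu^4>2$. So $\sigma$ has a nondegenerate local maximum with positive value. It yields a critical point $p_3$ of $s_\eps$ of index $3$, with $c_3\to+\infty$. The symmetry $(u,v,x)\mapsto(-u,-v,x)$ changes the sign of $s_\eps$ and yields $p_0$.
\endproof

\subsection{The generic member and a bisection}

\begin{lemma}
\label{lem_dp6}
Let $K$ be a field containing $\R$, and let $c\in K$ be transcendental over $\R$. Then
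\[
S_c=\{B=cC_\eps\}\subset F_K
\]
is a smooth del Pezzo surface of degree $6$.
\end{lemma}

\proof
Smoothness is an open condition in the pencil, so by adjunction it suffices to check that $S_0=\{A=B=0\}$ is a smooth surface. We have $\det(2B-2\lambda A)=6\lambda-2\lambda^3$, which has three distinct roots. So $A$ and $B$ are simultaneously diagonalizable, with distinct ratios of diagonal entries. After rescaling the coordinates, $S_0$ is given over $\C$ by $y_0y_0'=y_1y_1'=y_2y_2'$. This is the standard model of the plane blown up in three points.
\endproof

We will combine this lemma with a classical fact, for which we refer to \cite[\S\S29--30]{Ma86}.

\begin{theorem}[Manin]
\label{thm_manin}
A smooth del Pezzo surface of degree $6$ over a field of characteristic zero is rational over that field as soon as it has a rational point.
\end{theorem}

The rational points will come from the following curve.

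\begin{lemma}
\label{lem_bisection}
Let $\eps>0$ be as in Proposition~\ref{prop_morse}. There is a real morphism $\gamma\colon\A^1\to F$ such that $B-c_0C_\eps=\tau^2(c_3C_\eps-B)$ at the point $\gamma(\tau)$, identically in $\tau$.
\end{lemma}

\proof
Choose vectors $e_0,e_3\in\C^3$ representing $p_0$ and $p_3$. Multiplying $e_3$ by a complex number of modulus one, we may assume that their Hermitian product for $A$ has zero real part. Then $A$ vanishes on $e_0+\tau e_3$ for all real $\tau$. So
\[
\gamma(\tau)=([e_0+\tau e_3],[\bar e_0+\tau\bar e_3])
\]
is a real morphism to $F$. By \eqref{eq_lagrange}, $e_i$ lies in the kernel of $B-c_iC_\eps-\lambda_iA$ for some real $\lambda_i$. Hence, for real $\tau$,
\begin{align*}
(B-c_0C_\eps)(e_0+\tau e_3)&=\tau^2(c_3-c_0)\,C_\eps(e_3),\\
(c_3C_\eps-B)(e_0+\tau e_3)&=(c_3-c_0)\,C_\eps(e_0).
\end{align*}
It remains to rescale $e_3$ by a real number so that $C_\eps(e_3)=C_\eps(e_0)$.
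\endproof

\section{Rational and unirational models}
\label{sec_main}

We can now pass from the hypersurfaces of Section~\ref{sec_top} to projective varieties.

\subsection{The realization theorem}

In the notation introduced after Theorem~\ref{thm_SB}, our result is the following.

\begin{theorem}
\label{thm_main}
Let $T$ be a finite abelian group.
\begin{enumerate}
\item Each of the manifolds $M(r,T)$, $r\ge0$, and $\wM(r,T)$, $r\ge1$, is diffeomorphic to the real locus of a smooth projective variety $X$ which admits a dominant real rational map $\P^5\dashrightarrow X$ of degree at most $2$.
\item For the manifolds $M(r,T)$, $r\ge1$, and $\wM(r,T)$, $r\ge2$, one can take $X$ rational.
\end{enumerate}
\end{theorem}

The varieties that we write down need not be proper, and may be singular away from their real points. This is harmless, by the following standard lemma.

\begin{lemma}
\label{lem_model}
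Let $U$ be a quasi-projective scheme over $\R$ which is smooth at all its real points. Assume that $U(\R)$ is nonempty, compact and connected. Then $U(\R)$ lies in a single irreducible component of $U$, and this component is birational to a smooth projective variety $X$ with $X(\R)$ diffeomorphic to $U(\R)$.
\end{lemma}

\proof
The set $U(\R)$ lies in one connected component $U^\circ$ of the smooth locus of $U$. This component has a real point, so it is geometrically irreducible. By resolution of singularities \cite{Hi64}, $U^\circ$ is a dense open subset of a smooth projective variety $X$. Since $X$ is smooth, $U^\circ(\R)$ is dense in $X(\R)$. It is also compact, so it equals $X(\R)$.
\endproof

\subsection{The proof of Theorem~\ref{thm_main}}

We treat the spin manifolds first, according to their second Betti number. The others are then obtained by a birational modification.

\subsubsection{Spin manifolds with $b_2>0$}

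\begin{proposition}
\label{prop_rational}
For $r\ge1$, the manifold $M(r,T)$ is the real locus of a smooth projective rational variety.
\end{proposition}

\proof
Let $Q=\{t_1^2+\dots+t_4^2=1\}\subset\A^4$, so that $Q$ is rational and $Q(\R)=Y$. Put $G=\Z^{r-1}\oplus T$. By Lemma~\ref{lem_adm}, applied to the levels $-3,-2,2,3$, there is an admissible function $g$ with group $G$ and $Y_0=Y$. By the Weierstrass approximation theorem, we may assume that $g$ is a polynomial. Define
\[
U=\{B=g(t)\,C_0\}\subset Q\times F .
\]

For $\eps\ge0$, consider the smooth function $\Psi_\eps=(B-g\,C_\eps)/|y|^2$ on $Y\times P$. The real locus $U(\R)$ is the zero set of $\Psi_0$, and we claim that $0$ is a regular value of $\Psi_0$. On $Y\times\R^3$ the equation is $B(u,v,x)=g(t)$. By Lemma~\ref{lem_B}, a singular point would give a critical point of $g$ with value $\pm2$, and there is none. Along $Y\times\{\infty\}$, the claim follows from the last statement of Lemma~\ref{lem_B}.

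Thus $U$ is smooth at its real points. Moreover, since $Y\times P$ is compact, $U(\R)$ is diffeomorphic to
\[
\{\Psi_\eps=0\}=\{(t,p)\in Y\times P\mid s_\eps(p)=g(t)\}
\]
for all small $\eps>0$. By Proposition~\ref{prop_morse} and the remark following Definition~\ref{def_adm}, for small $\eps$ the function $g$ is admissible with group $G$ for the critical values of $s_\eps$, and $Y_0=Y$. By Proposition~\ref{prop_top}, $U(\R)$ is simply connected and spin, with
\[
H_2(U(\R))\simeq\Z\oplus G\oplus T\simeq\Z^r\oplus T\oplus T .
\]
So $U(\R)$ is diffeomorphic to $M(r,T)$ by Theorem~\ref{thm_SB}.

In the chart \eqref{eq_chart}, the equation of $U$ can be solved for $x$ wherever $u\ne0$. Hence $U$ has an open subset isomorphic to $Q\times\{(u,v)\in\A^2\mid u\ne0\}$. This open subset is rational and has real points, so the variety $X$ given by Lemma~\ref{lem_model} is rational.
\endproof

\begin{example}
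Let $\{g\ge-2\}$ be a solid torus, and let $\{g\ge2\}$ be a thin tube around a knot which winds $k\ge2$ times along it, as in Lemma~\ref{lem_adm}. Then the real locus of $X$ is the spin manifold with $H_2\simeq\Z\oplus\Z/k\oplus\Z/k$.
\end{example}

\subsubsection{Spin manifolds with $b_2=0$}

Here the real fibres will be empty outside a ball, so the fibration has no section. We choose the equation so that it has a rational bisection.

\begin{proposition}
\label{prop_unirational}
The manifold $M(0,T)$ is the real locus of a smooth projective variety $X$ which admits a dominant real rational map $\P^5\dashrightarrow X$ of degree $2$.
\end{proposition}

\proof
Fix $\eps>0$ as in Proposition~\ref{prop_morse}, write $s=s_\eps$, and let $c_0,\dots,c_3$ be its critical values. Regard $Y$ as the one-point compactification of $\R^3$, with coordinates $t=(t_1,t_2,t_3)$. By Lemma~\ref{lem_adm}, there is an admissible function $g_0$ with group $T$ for which $Y_0$ is the closed unit ball.

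The function $(g_0-c_0)/(c_3-g_0)$ is positive inside the ball and vanishes to first order on its boundary. So it can be written on $Y_0$ as $(1-|t|^2)w_0^2$, with $w_0$ smooth and positive. Choose a polynomial $w$ which is $\mathcal C^2$-close to $w_0$ on $Y_0$ and positive on all of $\R^3$. For instance, take $w=w_1^2+\eta$, where $w_1$ is a polynomial close to $\sqrt{w_0}$ and $\eta>0$ is small. Put
\[
h=(1-|t|^2)\,w^2,\qquad g=\frac{c_0+c_3h}{1+h}\in\R(t),
\]
and define
\[
U=\{B-c_0C_\eps=h(t)\,(c_3C_\eps-B)\}\subset\A^3\times F .
\]

On real points the equation reads $s-c_0=h\,(c_3-s)$. The functions $s-c_0$ and $c_3-s$ are nonnegative and have no common zero. So there is no real point with $|t|>1$, where $h<0$. Near $Y_0$ we have $1+h>0$, and the equation is $(1+h)(s-g)=0$. The restriction of $g$ to $Y_0$ is $\mathcal C^2$-close to $g_0$ and has the boundary sphere as a regular level $c_0$. So it extends to an admissible function on $Y$ with group $T$ and the same $Y_0$. It follows that $U$ is smooth at its real points. By Proposition~\ref{prop_top} and Theorem~\ref{thm_SB}, $U(\R)$ is diffeomorphic to $M(0,T)$.

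Let $X$ be given by Lemma~\ref{lem_model}. The generic fibre of $U\to\A^3$ is the surface $S_g$ over $K=\R(t)$. As $g$ is not constant, it is a smooth del Pezzo surface of degree $6$ by Lemma~\ref{lem_dp6}. The component of $U$ which contains $U(\R)$ dominates $\A^3$, so $\R(X)=K(S_g)$.

The quadratic extension $K'=K\big(\sqrt{1-|t|^2}\big)$ is the function field of the sphere $Q$, hence it is purely transcendental over $\R$. In $K'$ we have $h=\tau^2$ with $\tau=w\sqrt{1-|t|^2}$. So $\gamma(\tau)$ is a $K'$-point of $S_g$, by Lemma~\ref{lem_bisection}. By Theorem~\ref{thm_manin}, the field $K'(S_g)$ is purely transcendental over $K'$, hence over $\R$. It has degree $2$ over $\R(X)$.
\endproof

\subsubsection{Manifolds which are not spin}

We use a classical device, the blow-up of two conjugate subvarieties which meet along the real locus. It replaces a real submanifold by a bundle of \emph{complex} projective spaces.

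\begin{proposition}
\label{prop_blowup}
Let $X$ be a smooth projective real variety with real locus $M=M(r,T)$. Then $X$ is birational to a smooth projective real variety with real locus $\wM(r+1,T)$.
\end{proposition}

\proof
Identify an open subset of $M$ with $\R^5$. Choose a smooth map $M\to\R^4$ which equals $(|\xi|^2-1,\xi_3,\xi_4,\xi_5)$ near the closed unit ball, and whose first component is positive outside that ball. Then $0$ is a regular value, and its preimage is a circle. The real locus $M$ is contained in an affine open subset $X^\circ\subset X$. By $\mathcal C^1$-approximation, we obtain four regular functions on $X^\circ$ for which $0$ is again a regular value on $M$, with preimage a circle $\Gamma$. We group them into a map $f=(f_1,f_2)\colon M\to\C^2$.

Let $L$ be the Weil restriction of $\P^1_\C$ to $\R$, so that $L(\R)=\P^1(\C)$ with coordinates $[z_1:z_2]$. Let $U\subset X^\circ\times L$ be defined by the equation $f_1z_2=f_2z_1$ and its conjugate. Over a dense open subset of $X^\circ$, the scheme $U$ is the graph of a morphism to $L$.

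The real locus $M'=U(\R)$ is the zero set of a section of $\O(1)$ on $M\times\P^1(\C)$. This section is transverse to zero: away from $\Gamma$ one differentiates in $z$, and along $\Gamma$ one uses that $df$ is onto. So $U$ is smooth at its real points.

A tubular neighbourhood of $\Gamma$ can be identified with $\Gamma\times D^4$ in such a way that $f$ is the second projection. Then $M'$ is obtained from $M$ by replacing $\Gamma\times D^4$ with $\Gamma\times E$, where $E$ is the disc bundle of $\O(-1)$ over $\P^1(\C)$. Since $\Gamma$ has codimension $4$, the complement $M\smallsetminus\Gamma$ is simply connected and has the same $H_2$ as $M$. The inclusion $\Gamma\times S^3\subset\Gamma\times E$ is an isomorphism on $\pi_1$, and $H_2(\Gamma\times S^3)=0$. By van Kampen's theorem and the Mayer--Vietoris sequence, $M'$ is simply connected and
\[
H_2(M')\simeq H_2(M)\oplus\Z,
\]
the last summand being generated by the zero section of $E$.

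Finally, $M\times\P^1(\C)$ is spin, so $w_2(M')$ is the reduction of $c_1(\O(1))$. This is an integral class, with value $1$ on the zero section of $E$. Hence $M'$ is spin$^c$ and not spin, and it is diffeomorphic to $\wM(r+1,T)$ by Theorem~\ref{thm_SB}. We conclude by Lemma~\ref{lem_model}.
\endproof

\subsubsection{Final remarks}

\proof[Proof of Theorem~\ref{thm_main}]
Propositions~\ref{prop_rational} and~\ref{prop_unirational} give both statements for the manifolds $M(r,T)$. Applying Proposition~\ref{prop_blowup} to the model of $M(r-1,T)$ gives them for $\wM(r,T)$.
\endproof

\begin{remark}
The hypothesis $r\ge1$ in Proposition~\ref{prop_rational} is tied to the construction. The section $Y\times\{\infty\}$, which accounts for the rationality of the generic fibre, meets each real fibre once. So the class of a real fibre has infinite order in $H_2$. We do not know whether the varieties of Proposition~\ref{prop_unirational} are rational.
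\end{remark}

\begin{remark}
All our real loci are submanifolds of $S^3\times S^3$ or of $S^3\times S^3\times S^2$ whose normal bundle is a sum of a trivial bundle and of complex line bundles. They are therefore spin$^c$, and the other manifolds in Barden's list call for a different construction.
\end{remark}

\begin{question}
Let $k\ge3$. Is the rational homology sphere $M(0,\Z/k)$ the real locus of a smooth projective rational variety?
\end{question}

By Theorem~\ref{thm_main}, a negative answer cannot come from an obstruction which applies to all unirational varieties. The obstructions of Comessatti, Koll\'ar and Viterbo--Eliashberg are all of this kind.

\section{Recap table}
\label{sec_table}

Table~\ref{tab_recap} runs through all closed simply connected $5$-manifolds. The last two columns indicate whether every manifold in a given row is the real locus of a smooth projective unirational, respectively rational, variety. The finite abelian group $T$ is arbitrary, and a question mark denotes a case which is not decided here.

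\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}l|c|c|c|c@{}}
\toprule
Type & Manifold & $b_2$ & Unirational & Rational\\
\midrule
spin & $M(r,T)$ & $r\ge1$ & yes & yes\\
spin & $M(0,T)$ & $0$ & yes & ?\\
spin$^c$, not spin & $\wM(r,T)$ & $r\ge2$ & yes & yes\\
spin$^c$, not spin & $\wM(1,T)$ & $1$ & yes & ?\\
not spin$^c$ & & any & ? & ?\\
\bottomrule
\end{tabular}
\medskip
\caption{Smooth projective models of simply connected $5$-manifolds}
\label{tab_recap}
\end{table}

\begin{thebibliography}{EGH00}

\bibitem[Bar65]{Ba65}
Dennis Barden.
\newblock Simply connected five-manifolds.
\newblock {\em Ann. of Math. (2)}, 82:365--385, 1965.

\bibitem[BM92]{BM92}
Riccardo Benedetti and Alexis Marin.
\newblock D\'echirures de vari\'et\'es de dimension trois et la conjecture de {N}ash de rationalit\'e en dimension trois.
\newblock {\em Comment. Math. Helv.}, 67:514--545, 1992.

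\bibitem[Com14]{Co14}
Annibale Comessatti.
\newblock Sulla connessione delle superficie razionali reali.
\newblock {\em Ann. Mat. Pura Appl. (3)}, 23:215--283, 1914.

\bibitem[EGH00]{EGH}
Yakov Eliashberg, Alexander Givental, and Helmut Hofer.
\newblock Introduction to symplectic field theory.
\newblock {\em Geom. Funct. Anal.}, Special Volume, Part II:560--673, 2000.

\bibitem[Hir64]{Hi64}
Heisuke Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of characteristic zero. {I}, {II}.
\newblock {\em Ann. of Math. (2)}, 79:109--326, 1964.

\bibitem[HM05a]{HM05a}
Johannes Huisman and Fr\'ed\'eric Mangolte.
\newblock Every connected sum of lens spaces is a real component of a uniruled algebraic variety.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 55(7):2475--2487, 2005.

\bibitem[HM05b]{HM05b}
Johannes Huisman and Fr\'ed\'eric Mangolte.
\newblock Every orientable {S}eifert 3-manifold is a real component of a uniruled algebraic variety.
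\newblock {\em Topology}, 44(1):63--71, 2005.

\bibitem[Kha02]{Kh02}
Viatcheslav Kharlamov.
\newblock Vari\'et\'es de {F}ano r\'eelles (d'apr\`es {C}.~{V}iterbo).
\newblock {\em Ast\'erisque}, 276:189--206, 2002.

\bibitem[Kin26]{Ki26}
Guillaume Kineider.
\newblock Topology of some smooth real {F}ano threefolds arising from blow-ups along rational curves.
\newblock Preprint, arXiv:2611.21866, 2026.

\bibitem[Kol98]{K98}
J\'anos Koll\'ar.
\newblock The {N}ash conjecture for threefolds.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 4:63--73, 1998.

\bibitem[Kol02]{K02}
J\'anos Koll\'ar.
\newblock The {N}ash conjecture for nonprojective threefolds.
\newblock In {\em Symposium in Honor of C.~H.~Clemens}, volume 312 of {\em Contemp. Math.}, pages 137--152. Amer. Math. Soc., 2002.
\newblock arXiv:math/0009108.

\bibitem[Man86]{Ma86}
Yuri~I. Manin.
\newblock {\em Cubic forms: algebra, geometry, arithmetic}.
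\newblock North-Holland, Amsterdam, second edition, 1986.

\bibitem[Mik97]{Mi97}
Grigory Mikhalkin.
\newblock Blowup equivalence of smooth closed manifolds.
\newblock {\em Topology}, 36(1):287--299, 1997.

\bibitem[Mil65]{Mi65}
John Milnor.
\newblock {\em Lectures on the $h$-cobordism theorem}.
\newblock Princeton University Press, Princeton, 1965.

\bibitem[Nas52]{Na52}
John Nash.
\newblock Real algebraic manifolds.
\newblock {\em Ann. of Math. (2)}, 56:405--421, 1952.

\bibitem[Sma62]{Sm62}
Stephen Smale.
\newblock On the structure of 5-manifolds.
\newblock {\em Ann. of Math. (2)}, 75:38--46, 1962.

\bibitem[ST71]{ST71}
Marcos Sebastiani and Ren\'e Thom.
\newblock Un r\'esultat sur la monodromie.
\newblock {\em Invent. Math.}, 13:90--96, 1971.

\bibitem[Tog73]{To73}
Alberto Tognoli.
\newblock Su una congettura di {N}ash.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 27:167--185, 1973.

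\end{thebibliography}

\end{document}
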